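# Robust PCA and subspace tracking beyond the 1/r outlier barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a rank-$r$ matrix after an adversary corrupts a fraction $\alpha$ of every row and every column. Known polynomial-time guarantees need $\alpha=O(1/r)$, even for random matrices. We give a polynomial-time algorithm that succeeds whenever the row and column spaces are dense in the sense of Qiu and Vaswani, and the denseness of one of them has a semidefinite certificate. For a random $n\times n$ matrix with arbitrary singular values, it tolerates a constant $\alpha$ for all $r\le\sqrt n$, and $\alpha\asymp\sqrt n/r$ for $\sqrt n\le r\le n/\log^2n$. This is optimal up to logarithmic factors under the planted sparse vector conjecture. We also obtain robust subspace tracking with the order-optimal delay $O(r)$, without initialization, slow subspace change, a lower bound on outlier magnitudes, or a bound on the condition number.

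## 1. Introduction

We observe an $n\times T$ matrix

$$M=L+S+W,$$

where $L$ has low rank, $S$ contains outliers and $W$ is arbitrary noise. A set of entries is **$(s,s')$-sparse** if it has at most $s$ entries in each column and at most $s'$ in each row. It is **$\alpha$-sparse** if this holds with $s=\lfloor\alpha n\rfloor$ and $s'=\lfloor\alpha T\rfloor$. We assume only that the support of $S$ is sparse in this sense. Its positions and values may depend on $L$. We take $s,s'\ge1$, since otherwise $S=0$.

### 1.1 Previous results

A subspace of $\mathbb R^n$ of dimension $r$ is *$\mu$-incoherent* if its orthogonal projector has diagonal entries at most $\mu r/n$.

**Random outliers.** Principal component pursuit corrects a constant fraction of outliers placed uniformly at random [2]. Recent work on nonconvex formulations also uses a random support [7].

**Adversarial outliers.** After the first deterministic result [3], the bound $\alpha\lesssim1/(\mu r)$ was proved in [4, 5, 6]. It is optimal over all incoherent matrices: a block-diagonal matrix with $r$ all-ones blocks is itself $1/r$-sparse. To our knowledge, no better bound was known for typical matrices, such as those with uniformly random singular vectors.

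**Tracking.** Qiu and Vaswani [1] study the recursive problem, in which the subspace changes over time and the outlier supports may be highly correlated. Their theorem needs an accurate initial subspace, known change times, slow change, large outliers, clustered eigenvalues, and assumptions on the algorithm's own iterates.

The strongest later guarantee that we know is for NORST [8]. Let $f$ be the condition number of the covariance. NORST tolerates outlier fractions $c/(\mu r)$ per column and $c/f^2$ per row, and reaches accuracy $\varepsilon$ after a delay $O(f^2r\log n\log(1/\varepsilon))$. It needs an initial estimate, slow change, a lower bound on most outlier magnitudes, and outlier supports independent of the signal.

### 1.2 New results

We write $\|\cdot\|$ for the Euclidean and operator norms. For a matrix $A$, let

$$\kappa_s(A)=\max_{|I|\le s}\|A_I\|,$$

where $A_I$ consists of the rows indexed by $I$. For a subspace $U$ with projector $\Pi_U$, put $\kappa_s(U)=\kappa_s(\Pi_U)$. This is the denseness coefficient of [1]: the largest norm that a unit vector of $U$ can have on $s$ coordinates.

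Section 2 defines a semidefinite relaxation $\tilde\kappa_s\ge\kappa_s$. For a $\mu$-incoherent subspace it satisfies $\tilde\kappa_s(U)^2\le s\mu r/n$, but it can be much smaller.

**Theorem 1 (deterministic recovery).** Let $U$ and $V$ be the column and row spaces of $L$, and let $S$ be $(s,s')$-sparse. Suppose that

$$\kappa_s(U)\le\tfrac18,\qquad \tilde\kappa_{s'}(V)\le\tfrac18 .$$

Given only $M,s,s'$ and $\varepsilon>0$, a deterministic algorithm returns $\hat L$ with

$$\|\hat L-L\|_F\le 8\|W\|_F+\varepsilon$$

in time polynomial in the size of $M$ and in $\log(1/\varepsilon)$. Without the bound on running time, $\tilde\kappa_{s'}(V)$ can be replaced by $\kappa_{s'}(V)$.

By transposition, either space can be the certified one. Theorem 1 contains the classical bound $\alpha\lesssim1/(\mu r)$. It also shows that incoherence is needed on one side only, provided the other side is dense.

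A centered random vector $\xi$ is *$K$-subgaussian* if $\|\langle\xi,z\rangle\|_{\psi_2}\le K\|z\|$ for all $z$. It is *isotropic* if its covariance is the identity. Throughout, $c$ and $C$ denote positive constants that depend at most on $K$. Define

$$\alpha_*(N,r)=\min\Big\{1,\ \frac{\sqrt N}{r},\ \frac{N}{r^{3/2}\log N}\Big\}.$$

For $r\le N/\log^2N$ this equals $\min\{1,\sqrt N/r\}$. For larger $r\le N$ it is smaller by a factor of at most $\log N$.

**Theorem 2 (random matrices).** Let $A\in\mathbb R^{n\times r}$ and $B\in\mathbb R^{T\times r}$ each have independent, isotropic, $K$-subgaussian rows. Put $N=\max(n,T)$ and suppose that

$$r\le c\min(n,T),\qquad \alpha\le c\,\alpha_*(N,r).$$

With probability at least $1-Ce^{-c\min(n,T)}$, the guarantee of Theorem 1 holds simultaneously for all $L=A\Sigma B^\top$ with $\Sigma\in\mathbb R^{r\times r}$, all $\alpha$-sparse $S$, and all $W$. Without the bound on running time, $\alpha\le c$ suffices.

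Gaussian $A$ and $B$ give uniformly random singular subspaces. For square matrices, the gain over $1/r$ is of order $r$ when $r\le\sqrt n$, and of order $\sqrt n$ when $\sqrt n\le r\le n/\log^2n$. If $T\ge n^2$, a constant fraction is tolerated for every rank up to $cn$.

The quantity $\sqrt N/r$ appears to be the true computational threshold. In the *planted sparse vector problem*, $v\in\mathbb R^m$ has independent entries, equal to $0$ with probability $1-\rho$ and distributed as $\mathcal N(0,1/\rho)$ otherwise. We observe $[v\ \ G]\,O$, where $G\in\mathbb R^{m\times r}$ is standard Gaussian, $r<m$, and $O$ is a uniformly random orthogonal matrix. The task is to estimate $\pm v$ with error $o(\|v\|)$, with probability $1-o(1)$.

Mao and Wein [9] conjecture that this is impossible in polynomial time when $\rho r\ge\sqrt m\,(\log m)^{C_0}$, for an absolute constant $C_0$. They support the conjecture with low-degree lower bounds.

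**Theorem 3 (conditional optimality).** Let $r\le\min(n,T)$, $\alpha\le1$ and $\alpha r\to\infty$. Let $L=AB^\top$ with independent standard Gaussian factors. Suppose that a polynomial-time algorithm, given $L+S$, achieves $\|\hat L-L\|=o(\sqrt{nT})$ with probability $1-o(1)$, uniformly over fixed $\alpha$-sparse matrices $S$ of rank one. Then the planted sparse vector problem with $m=n+T$ and $\rho=\alpha/2$ is solvable in polynomial time.

Under the conjecture, recovery is therefore hard for $\alpha\ge(\log N)^{C_0+1}\sqrt N/r$. This matches Theorem 2 up to logarithmic factors, for every aspect ratio. Section 5 also shows, unconditionally, that principal component pursuit fails on well-conditioned matrices at $\alpha\asymp1/\sqrt r$.

**Tracking model.** Vectors $M_t=L_t+S_t+W_t\in\mathbb R^n$ arrive at times $t=1,2,\dots$. Fix a block length $w$ and assume the following.

- $L_t=P_ja_t$ for $t_j\le t<t_{j+1}$. The $P_j\in\mathbb R^{n\times r}$ are arbitrary unknown matrices. The change times are fixed and unknown, with $t_0=1$ and $t_{j+1}-t_j\ge5w$.
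- The $a_t$ are independent, isotropic and $K$-subgaussian. The covariance is absorbed into $P_j$, so its spectrum is unrestricted.
- Each $S_t$ has at most $s$ nonzero entries. Each coordinate is corrupted at most $\alpha w$ times in any $5w$ consecutive frames.

Let $I_k=\{(k-1)w+1,\dots,kw\}$ for $k\ge1$. Put $J_k=\bigcup_{|l-k|\le2}I_l$ and $U_k=\operatorname{span}\{L_t:t\in J_k\}$. In this model, a subscript that is a set of times selects columns.

**Theorem 4 (tracking).** Let $w\ge Cr$, and consider the conditions

- **(a)** $\tilde\kappa_s(U_k)\le1/8$ and $\alpha\le c$;
- **(b)** $\kappa_s(U_k)\le1/8$ and $\alpha\le c\,\alpha_*(w,r)$.

For each condition there is an online algorithm that knows only $w,s,\alpha,\varepsilon$ and uses polynomial time per frame. For every $k$, outside an event of probability $Ce^{-cw}$, the condition implies the following for all permitted outliers and all noise.

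1. At time $(k+2)w$, the algorithm outputs $\hat L_{I_k}$ with
$$\|\hat L_{I_k}-L_{I_k}\|_F\le12\|W_{J_k}\|_F+\varepsilon .$$
2. At each time $t\in I_{k+3}$, it immediately outputs $\hat\ell_t$ with
$$\|\hat\ell_t-L_t\|\le C\big(\|L_t-P_ja_t\|+\|W_{J_k}\|_F+\|W_t\|+\varepsilon\big),$$
where $P_j$ is in force during at least half of $I_k$. The first term vanishes unless a change occurred in the last $4w$ frames.

Condition (a) holds with $s\asymp n/(\mu r)$ if $U_k$ is $\mu$-incoherent. It holds with high probability with $s\asymp n$ for Gaussian $P_j$ and $r\le c\sqrt n$. The delay is $O(r)$, or $O(r+\log(1/\delta))$ for failure probability $\delta$ per block. It does not depend on the accuracy or the condition number. A delay of order $r$ is unavoidable for general changes, because the first $r$ frames from a new subspace need satisfy no linear relation.

Condition (b) with $w=Cr^2$ allows a constant $\alpha$ for *every* dense subspace.

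Near a change, $U_k$ involves two consecutive subspaces. Some joint condition on them is necessary: if they differ in only one coordinate, a few outliers can hide the change time.

NORST retains two advantages. It is much faster, and it assumes bounded rather than subgaussian coefficients.

### 1.3 Method

We alternate between discarding outliers and fitting a subspace, as in [6]. The new step is to constrain the fitted subspace to be *dense* instead of low-dimensional. Once projectors are relaxed to matrices $0\preceq Q\preceq I$, as in [10], this constraint is convex. The error of the fit then splits into a part with dense columns and a part with dense rows. Neither part can concentrate on the outliers.

Searching over objects that carry a certificate is an idea from sum-of-squares robust statistics [11].

## 2. Certified denseness

Let $A\in\mathbb R^{N\times m}$ have rows $a_1^\top,\dots,a_N^\top$. Call a block matrix $X=(X_{ij})_{0\le i,j\le N}$ with $m\times m$ blocks *feasible* if

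$$X\succeq0,\qquad X_{ij}=X_{ij}^\top,\qquad X_{jj}=X_{0j},\qquad \operatorname{tr}X_{00}\le1,\qquad \sum_{j=1}^NX_{jj}\preceq sX_{00}. \tag{1}$$

Note that every block, including each off-diagonal one, must be symmetric. Define

$$\tilde\kappa_s(A)^2=\max_{X\text{ feasible}}\ \sum_{j=1}^Na_j^\top X_{jj}a_j,\qquad \tilde\kappa_s(V)=\tilde\kappa_s(\Pi_V).$$

**Lemma 5.**

1. $\kappa_s$ and $\tilde\kappa_s$ are seminorms, and $\kappa_s(A)\le\tilde\kappa_s(A)\le\|A\|$.
2. $\tilde\kappa_s(A)^2\le s\max_j\|a_j\|^2$.
3. If $A$ has full column rank and $V\subseteq\operatorname{col}(A)$, then $\tilde\kappa_s(V)\le\tilde\kappa_s(A)/\sigma_{\min}(A)$. The same holds for $\kappa_s$. In particular, both coefficients are monotone under inclusion of subspaces.
4. $\tilde\kappa_s(A)$ can be computed to accuracy $\eta$ in time polynomial in the size of $A$ and $\log(1/\eta)$.

*Proof.* (1) Both functions are maxima of seminorms. Let $\chi$ be the indicator of a set $I$ with $|I|\le s$, put $\chi_0=1$, and let $y$ be a unit vector. Then $X_{ij}=\chi_i\chi_jyy^\top$ is feasible and has value $\|A_Iy\|^2$. Hence $\kappa_s\le\tilde\kappa_s$.

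For any feasible $X$,
$$X_{00}-X_{jj}=X_{00}-X_{0j}-X_{j0}+X_{jj}\succeq0.$$
So its value is at most $\operatorname{tr}(AX_{00}A^\top)\le\|A\|^2$.

(2) This follows from $\sum_{j\ge1}\operatorname{tr}X_{jj}\le s$.

(3) If $\|B\|\le1$, the map $X_{ij}\mapsto BX_{ij}B^\top$ preserves the constraints (1). Hence $\tilde\kappa_s(AB)\le\tilde\kappa_s(A)\|B\|$ for every $B$. The same inequality is immediate for $\kappa_s$. Take $B=A^+\Pi_V$, where $A^+$ is the pseudoinverse.

(4) The equalities in (1) only identify entries of $X$, and the feasible set is bounded because $\operatorname{tr}X\le1+s$. Let $\chi_1,\dots,\chi_N$ be independent Bernoulli variables with mean $1/(2N)$, and let $\chi_0=1$. The point $X_{ij}=\mathbb E[\chi_i\chi_j]\,I/(2m)$ satisfies the equalities, and it satisfies every inequality with slack at least $1/\operatorname{poly}(N,m)$. The ellipsoid method therefore applies [16]. ∎

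## 3. Proof of Theorem 1

In this section, "sparse" means $(s,s')$-sparse. For a set $\Omega$ of entries, write $\|R\|_\Omega^2=\sum_{(i,j)\in\Omega}R_{ij}^2$. Let

$$\mathcal K=\{Q\in\mathbb R^{T\times T}:\ Q=Q^\top,\ 0\preceq Q\preceq I,\ \tilde\kappa_{s'}(Q)\le\tfrac18\}.$$

This set is convex and contains $\Pi_V$.

**Algorithm.** Fix a tolerance $\eta>0$. Start from $Y=0$ and repeat the following two steps. The output is the last $Y$.

1. *Dense fit.* Find $Q\in\mathcal K$ that minimizes $\|Y-YQ\|_F$ up to additive error $\eta$. Put $Z=YQ$.
2. *Replacement.* Find a sparse set $\hat\Omega$ that maximizes $\|M-Z\|_{\hat\Omega}$. The next iterate $Y^+$ equals $Z$ on $\hat\Omega$ and $M$ elsewhere.

**Lemma 6 (the error of the fit is spread out).** Let $\delta=\|Y-L\|_F$. For every sparse set $\Omega$,

$$\|L-YQ\|_\Omega\le(3\delta+\eta)/8 .$$

*Proof.* Since $L\Pi_V=L$, we have $\|Y(I-\Pi_V)\|_F\le\delta$. As $\Pi_V\in\mathcal K$, it follows that $\|Y(I-Q)\|_F\le\delta+\eta$. Since $\|I-Q\|\le1$, we get $\|L(I-Q)\|_F\le2\delta+\eta$. Now write

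$$L-YQ=L(I-Q)+(L-Y)Q .$$

Every column of the first term lies in $U$, and $\Omega$ meets each column in at most $s$ entries. Summing squares over the columns gives
$$\|L(I-Q)\|_\Omega\le\kappa_s(U)(2\delta+\eta).$$

Every row of the second term is $(Qz)^\top$, where $z^\top$ is the corresponding row of $L-Y$. Summing squares over the rows gives
$$\|(L-Y)Q\|_\Omega\le\kappa_{s'}(Q)\,\delta .$$

Both coefficients are at most $1/8$. ∎

**Lemma 7 (replacement).** Let $Z$ be any matrix with $\|L-Z\|_\Omega\le\beta$ for all sparse $\Omega$. Then step 2 gives

$$\|Y^+-L\|_F\le\sqrt5\,\beta+\|W\|_F .$$

*Proof.* Let $\Omega$ be the support of $S$. Put $E=L-Z$ and $R=M-Z=E+S+W$. Then $Y^+-L$ equals $-E$ on $\hat\Omega$, equals $R-E$ on $\Omega\setminus\hat\Omega$, and equals $W$ elsewhere.

Put $\omega_1=\|W\|_{\hat\Omega\setminus\Omega}$ and $\omega_2=\|W\|_{(\Omega\cup\hat\Omega)^c}$. By the choice of $\hat\Omega$, we have $\|R\|_\Omega\le\|R\|_{\hat\Omega}$. Cancel the common entries, and use $R=E+W$ outside $\Omega$. This gives

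$$\|R\|_{\Omega\setminus\hat\Omega}\le\|R\|_{\hat\Omega\setminus\Omega}\le\beta+\omega_1 .$$

Hence $\|Y^+-L\|_F$ is at most the Euclidean norm of $(\beta,\ 2\beta+\omega_1,\ \omega_2)$. The claim follows from the triangle inequality and $\omega_1^2+\omega_2^2\le\|W\|_F^2$. ∎

**Convergence.** Let $\delta_k$ be the error after $k$ rounds. The two lemmas give

$$\delta_{k+1}\le0.84\,\delta_k+0.28\,\eta+\|W\|_F ,$$

and therefore

$$\delta_k\le0.84^k\|L\|_F+1.75\,\eta+6.25\,\|W\|_F .$$

Outside the support of $S$ we have $L=M-W$, and on that support $L$ has norm at most $\|L\|_F/8$. Thus $\|L\|_F\le\frac87(\|M\|_F+\|W\|_F)$. Choose $\eta=\varepsilon/4$ and the least $k\ge1$ with $0.84^k\|M\|_F\le\varepsilon/3$. Then $\delta_k\le8\|W\|_F+\varepsilon$.

**Running time.** We take $M$ to be rational; any rounding of the input is part of $W$. Step 2 is a maximum-weight degree-constrained subgraph problem in a bipartite graph, with weights $(M-Z)_{ij}^2$. It is solved by minimum-cost flow.

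Step 1 minimizes a convex function over $\mathcal K$. By Lemma 5, this bounded set contains $\{0\preceq Q\preceq I/8\}$ and has a polynomial-time weak membership oracle. Convex minimization over a body with these properties takes polynomial time [16, §4.3]. Moving the result slightly towards $I/16$ and rounding to a dyadic grid makes it exactly feasible and $\eta$-optimal, with $O(\log(T(2+\|Y\|_F/\eta)))$ bits per entry. Since $\|Y^+\|_F\le\|Y\|_F+\|M\|_F$, all bit lengths stay polynomial.

Finally, the two lemmas use only that $\Pi_V\in\mathcal K$ and that each $Q\in\mathcal K$ satisfies $0\preceq Q\preceq I$ and $\kappa_{s'}(Q)\le1/8$. So the same proof works, without the time bound, when $\mathcal K$ is defined using $\kappa_{s'}$. ∎

## 4. Random subspaces are certifiably dense

**Proposition 8.** Let $G\in\mathbb R^{N\times r}$ be standard Gaussian, with $N\ge3$, $r\le N$ and $1\le s\le\alpha N\le N$. Then

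$$\mathbb E\,\tilde\kappa_s(G)^2\le C\Big(r+\log N+N\sqrt{\alpha/\alpha_*(N,r)}\Big).$$

The best previous certificate that we know is due to Diakonikolas, Hopkins, Pensia and Tiegel [12]. It needs $N\ge\alpha^2r^{2+\gamma}\operatorname{polylog}N$ and time $N^{O(1/\gamma)}$. Proposition 8 removes the factor $r^\gamma$ with a single semidefinite program. For $r\le N/\log^2N$ it also removes the logarithms.

The proof uses the partial-transpose idea of [13, 14]. It also compares moments with those of smaller Gaussian matrices, in the spirit of [15].

Let $g_1^\top,\dots,g_N^\top$ be the rows of $G$. Put $\phi_j=g_jg_j^\top-I$ and $R=\max_j\|g_j\|^2$. Let $F$ be the symmetric $Nr\times Nr$ matrix with blocks

$$F_{ij}=\phi_j\phi_i\quad(i\ne j),\qquad F_{ii}=0 .$$

The reversed order of the two factors is essential.

**Lemma 9.** For every $G$, we have $\tilde\kappa_s(G)^2\le4s+R+2\sqrt{s\|F\|}$.

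*Proof.* Fix a feasible $X$ and put $\Lambda=\sum_jg_j^\top X_{jj}g_j$. All sums run over indices at least $1$. Since $X\succeq0$, there are auxiliary random vectors $y_0,\dots,y_N$ with $X_{ij}=\mathbb E\,y_iy_j^\top$. By (1) and Cauchy–Schwarz,

$$\Lambda-s\le\sum_j\langle\phi_j,X_{0j}\rangle=\mathbb E\Big\langle y_0,\sum_j\phi_jy_j\Big\rangle\le\Big(\sum_{i,j}\langle\phi_i\phi_j,X_{ij}\rangle\Big)^{1/2}.$$

Each $X_{ij}$ is symmetric, so $\langle\phi_i\phi_j,X_{ij}\rangle=\langle\phi_j\phi_i,X_{ij}\rangle$. The terms with $i\ne j$ therefore sum to
$$\big\langle F,(X_{ij})_{i,j\ge1}\big\rangle\le\|F\|\sum_j\operatorname{tr}X_{jj}\le s\|F\|.$$

Since $\phi_j^2\preceq Rg_jg_j^\top+I$, the terms with $i=j$ sum to at most $R\Lambda+s$. Hence

$$\Lambda-s\le\sqrt{s\|F\|+R\Lambda+s}\le\sqrt{s\|F\|}+\tfrac12(R+\Lambda)+s .$$

Rearranging proves the lemma. ∎

**Lemma 10.** $\mathbb E\|F\|\le C\,(N+r\sqrt N+r^{3/2}\log N)$.

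*Proof.* **Step 1: decoupling.** Let $a_j,b_j,c_i,d_i$ be independent standard Gaussian vectors in $\mathbb R^r$. Let $H$ have blocks

$$H_{ij}=a_jb_j^\top c_id_i^\top\qquad(1\le i,j\le N).$$

We claim that $\mathbb E\|F\|\le16\,\mathbb E\|H\|$.

For a uniformly random subset $J\subseteq[N]$, let $F^J$ keep only the blocks with $i\in J$ and $j\notin J$. Then $F=4\,\mathbb E_JF^J$. Let $(\phi_j')$ be an independent copy of $(\phi_j)$. For fixed $J$, the retained part has the law of a submatrix of $F'=(\phi'_j\phi_i)_{i,j}$. Thus $\mathbb E\|F\|\le4\,\mathbb E\|F'\|$.

If $g,h$ are independent standard Gaussian vectors, then $gg^\top-I=\mathbb E_h(gg^\top-hh^\top)$. Moreover,
$$gg^\top-hh^\top=ab^\top+ba^\top,$$
where $a=(g+h)/\sqrt2$ and $b=(g-h)/\sqrt2$ are independent standard Gaussian vectors. By Jensen's inequality, $\mathbb E\|F'\|$ is at most the expected norm of the matrix with blocks
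$$(a_jb_j^\top+b_ja_j^\top)(c_id_i^\top+d_ic_i^\top).$$
This matrix is a sum of four matrices distributed as $H$, which proves the claim.

**Step 2: reduction to $r\ge\sqrt N$.** The matrix $H$ for dimension $r$ is a conditional expectation of a submatrix of $H$ for any larger dimension. So $\mathbb E\|H\|$ is nondecreasing in $r$. It suffices to prove

$$\mathbb E\|H\|\le C(r\sqrt N+r^{3/2}\log N)\qquad\text{for }\sqrt N\le r\le N, \tag{2}$$

because the right side is $O(N)$ at $r=\lceil\sqrt N\rceil$. Write $N=ru$, so that $1\le u\le r$.

**Step 3: pairings.** Fix an integer $p\ge1$. For pairings $\pi_1,\dots,\pi_k$ of $[2p]$, let $\#(\pi_1,\dots,\pi_k)$ be the number of connected components of their union. Equivalently, it is the dimension of the space of functions on $[2p]$ that are constant on all of their pairs. We have

$$\#(\pi_1,\pi_2)+\#(\pi_2,\pi_3)\le p+\#(\pi_1,\pi_3). \tag{3}$$

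Indeed, the two spaces on the left lie in the $p$-dimensional space of $\pi_2$, and their intersection lies in the space of $(\pi_1,\pi_3)$.

Let $\tau=\{\{1,2\},\{3,4\},\dots\}$ and $\sigma=\{\{2,3\},\dots,\{2p,1\}\}$. Put
$$h(\pi)=\#(\sigma,\pi)+\#(\tau,\pi).$$
For an $m\times m$ standard Gaussian matrix $\Gamma$, Wick's formula gives

$$\Phi(m):=\sum_\pi m^{h(\pi)}=\mathbb E\operatorname{tr}(\Gamma\Gamma^\top)^p\le m\,\big(C(m+p)\big)^p. \tag{4}$$

The inequality follows from the standard bound $\mathbb P(\|\Gamma\|>2\sqrt m+t)\le e^{-t^2/2}$.

**Step 4: moments of $H$.** The entries of $H$ are

$$H_{(i,k),(j,l)}=\sum_{q=1}^ra_{jk}\,b_{jq}\,c_{iq}\,d_{il}.$$

Each term of $\operatorname{tr}(HH^\top)^p$ is a product of $2p$ entries. Their row indices $(i,k)$ agree along $\sigma$, and their column indices $(j,l)$ agree along $\tau$. Wick's formula introduces one pairing for each of the four Gaussian families. Call these $\pi_a,\pi_b,\pi_c,\pi_d$. Counting the free values of $j,i,k,l,q$, in that order, gives

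$$\mathbb E\operatorname{tr}(HH^\top)^p=\sum_{\pi_a,\pi_b,\pi_c,\pi_d}N^{x}\,N^{y}\,r^{x'}\,r^{y'}\,r^{z},$$

where

$$x=\#(\tau,\pi_a,\pi_b),\quad y=\#(\sigma,\pi_c,\pi_d),\quad x'=\#(\sigma,\pi_a),\quad y'=\#(\tau,\pi_d),\quad z=\#(\pi_b,\pi_c).$$

Dropping a pairing cannot decrease the number of components. Hence $x+x'\le h(\pi_a)$, $y+y'\le h(\pi_d)$ and $z\le p$. By (3), applied in each of the two possible ways,

$$x+y+z\le\#(\tau,\pi_b)+\#(\pi_b,\pi_c)+\#(\pi_c,\sigma)\le p+\min\{h(\pi_b),h(\pi_c)\}.$$

Since $u\ge1$ and $r/u\ge1$, each summand satisfies

$$r^{x+x'}\,r^{y+y'}\,u^{x+y+z}\,(r/u)^z\ \le\ r^p\,r^{h(\pi_a)}\,r^{h(\pi_d)}\,(\sqrt u)^{h(\pi_b)}(\sqrt u)^{h(\pi_c)} .$$

The sum of these bounds factorizes. With $m=\lceil\sqrt u\rceil$,

$$\mathbb E\|H\|^{2p}\le r^p\,\Phi(r)^2\,\Phi(m)^2 .$$

Take $p=\lceil\log N\rceil$. Then (4) gives

$$\mathbb E\|H\|\le C\sqrt r\,(rm)^{1/p}(r+p)(m+p).$$

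Here $(rm)^{1/p}\le e^2$, $p\le Cr$ and $m\le2\sqrt{N/r}$. This proves (2). ∎

*Proof of Proposition 8.* Lemma 10 says that $\mathbb E\|F\|\le CN/\alpha_*$. Also $\mathbb ER\le C(r+\log N)$ and $s\le N\sqrt{\alpha/\alpha_*}$. Take expectations in Lemma 9. ∎

### Subgaussian matrices

We use two standard facts [17, §§2.6, 4.6, 8.6].

**(F1)** A matrix $A\in\mathbb R^{N\times r}$ with independent $K$-subgaussian rows is $CK$-subgaussian as a vector. If the rows are also isotropic, then $\sigma_{\min}(A)\ge\sqrt N-CK^2(\sqrt r+t)$ with probability at least $1-2e^{-t^2}$.

**(F2)** (Talagrand's comparison theorem.) Let $\xi$ be $K$-subgaussian, let $g$ be standard Gaussian of the same dimension, and let $f$ be a seminorm bounded by the Euclidean norm. Then $f(\xi)\le CK(\mathbb Ef(g)+t)$ with probability at least $1-2e^{-t^2}$.

The use of (F2) to transfer certificates is due to [18].

**Corollary 11.** Let $A\in\mathbb R^{N\times r}$ be $K$-subgaussian as a vector, with $r\le cN$ and $1\le s\le\alpha N$. Each of the following holds with probability at least $1-2e^{-cN}$.

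1. If $\alpha\le c$, then $\kappa_s(A)\le\sqrt N/40$.
2. If $\alpha\le c\,\alpha_*(N,r)$, then $\tilde\kappa_s(A)\le\sqrt N/40$.

*Proof.* For $|I|=s$, the norm $\|G_I\|$ is a $1$-Lipschitz function of $G$ with mean at most $\sqrt r+\sqrt s$. Gaussian concentration gives

$$\mathbb E\,\kappa_s(G)\le\sqrt r+\sqrt s+\sqrt{2s\log(eN/s)}.$$

In case 1, this is an arbitrarily small multiple of $\sqrt N$ when $c$ is small. In case 2, the same is true of $\mathbb E\,\tilde\kappa_s(G)$ by Proposition 8; note that $N\ge1/c$. By Lemma 5, both seminorms are bounded by the Frobenius norm. Apply (F2) with $t$ a small multiple of $\sqrt N$. ∎

**Proof of Theorem 2.** Transposing if necessary, assume $T\ge n$. By (F1), $\sigma_{\min}(A)\ge\sqrt n/5$ and $\sigma_{\min}(B)\ge\sqrt T/5$ with the stated probability. Apply part 1 of Corollary 11 to $A$ and part 2 to $B$.

For every $\Sigma$, we have $U\subseteq\operatorname{col}(A)$ and $V\subseteq\operatorname{col}(B)$. Lemma 5(3) now gives the hypotheses of Theorem 1. For the statement without a time bound, apply part 1 to both factors. ∎

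## 5. Lower bounds

**Proof of Theorem 3.** Take an instance $[v\ \ G]\,O$ with $n+T$ rows. Let $Z_1=[x\ \ A]\,O$ be its first $n$ rows and $Z_2=[y\ \ B]\,O$ its last $T$ rows. Form

$$M=Z_1Z_2^\top=AB^\top+xy^\top .$$

The unknown rotation cancels. The matrices $A$ and $B$ are independent standard Gaussian, and they are independent of $(x,y)$.

Since $\rho\min(n,T)\to\infty$, Chebyshev's inequality shows that with probability $1-o(1)$,

$$|\operatorname{supp}x|\le\alpha n,\quad|\operatorname{supp}y|\le\alpha T,\quad\|x\|^2=(1+o(1))n,\quad\|y\|^2=(1+o(1))T .$$

Thus $S=xy^\top$ is $\alpha$-sparse and has rank one. The assumed algorithm returns $\hat L$ with

$$\|(M-\hat L)-xy^\top\|=o(\|x\|\|y\|).$$

By Wedin's perturbation theorem, the leading unit singular vectors $(\hat x,\hat y)$ of $M-\hat L$ are within $o(1)$ of $\pm(x/\|x\|,\ y/\|y\|)$, with a common sign. Hence $(\sqrt n\,\hat x,\sqrt T\,\hat y)$ estimates $\pm v$ with error $o(\|v\|)$. ∎

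No better analysis of the usual convex program could give Theorem 2.

**Proposition 12.** Let $L\ne0$, and let $S$ be the indicator matrix of an $s\times s'$ block. Suppose that, for some $\lambda>0$, the pair $(L,S)$ minimizes $\|L'\|_*+\lambda\sum_{i,j}|S'_{ij}|$ subject to $L'+S'=L+S$. Then

$$\sqrt{\frac{ss'}{nT}}\le\frac{\|L\|_F}{\|L\|_*}.$$

For a rank-$r$ matrix with bounded condition number, the right side is $O(1/\sqrt r)$.

*Proof.* At a minimizer, the two terms have a common subgradient $Z$. Thus $\|Z\|\le1$, $\langle Z,L\rangle=\|L\|_*$, $|Z_{ij}|\le\lambda$ everywhere, and $Z_{ij}=\lambda$ on the block. It follows that $\lambda\sqrt{ss'}\le1$ and $\|L\|_*\le\lambda\sqrt{nT}\,\|L\|_F$. Eliminate $\lambda$. ∎

## 6. Proof of Theorem 4

The tracker does not detect changes. It runs the batch algorithm on three nested windows, of which a change can spoil at most one.

**Delayed estimate.** For $i=0,1,2$, let $J^i=\bigcup_{|l-k|\le i}I_l$. Run the algorithm of Theorem 1 on each $M_{J^i}$, with $s'=\lfloor\alpha w\rfloor$ and accuracy $\varepsilon/2$. Certify the column space under condition (a), and the row space under condition (b). Let $\hat L_{I_k}$ be the entrywise median of the three estimates, restricted to $I_k$.

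Call a window *good* if it contains no change time $t_j$ with $j\ge1$, or if the change splits it into two pieces of length at least $w$.

At least two of the three windows are good. For $k\le2$, the window $J_k$ contains no change. For $k\ge3$ it contains at most one, say in $I_l$. A window with $i<|l-k|$ avoids that change. A window with $i>|l-k|$ contains both $I_{l-1}$ and $I_{l+1}$. So only $i=|l-k|$ can fail.

Consider a good window $J$, of length $m\in[w,5w]$. The row space $V$ of $L_J$ lies in the column space of

$$A=A_1\qquad\text{or}\qquad A=\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},$$

where the rows of $A_1$ and $A_2$ are the vectors $a_t^\top$ of the one or two pieces. By (F1), $A$ is $CK$-subgaussian. Also by (F1), outside an event of probability $Ce^{-cw}$,

$$\sigma_{\min}(A)\ge\sqrt w/2\ge\sqrt m/5 .$$

The matrix $A$ has at most $2r$ columns, and $\alpha_*(m,2r)\ge\alpha_*(w,r)/3$. Outside a further event of probability $2e^{-cw}$, Corollary 11 and Lemma 5(3) give $\kappa_{s'}(V)\le1/8$ under (a), and $\tilde\kappa_{s'}(V)\le1/8$ under (b).

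The column space of $L_J$ lies in $U_k$. So Theorem 1 applies in both cases, and the error on $J$ is at most $8\|W_{J_k}\|_F+\varepsilon/2$.

The median of three numbers lies between any two of them. Entrywise, its squared error is therefore at most the sum of the squared errors of two good estimates. Since $8\sqrt2<12$, claim 1 follows.

**Immediate estimate.** Let $t\in I_{k+3}$, so that $\hat L:=\hat L_{I_k}$ is already available. Start from $y=0$ and repeat the following steps.

1. Find $z$ that minimizes $\|y-\hat Lz\|$ over $\|z\|\le1$, up to additive error $\varepsilon$.
2. Let the new $y$ equal $\hat Lz$ on the $s$ coordinates where $|M_t-\hat Lz|$ is largest, and $M_t$ elsewhere.

Let $A'$ be the coefficient matrix of the frames in $I_k$ that are governed by $P_j$. There are at least $w/2$ of them. By (F1), and by (F2) applied to the Euclidean norm, the inequalities

$$\|a_t\|\le\sqrt w/2\le\sigma_{\min}(A')\qquad\text{for all }t\in I_{k+3}$$

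hold outside an event of probability $Ce^{-cw}$. Hence $P_ja_t=L_{I_k}z_*$ for some $z_*$ with $\|z_*\|\le1$.

Put $d=\|L_t-P_ja_t\|$, $\zeta=d+\|\hat L-L_{I_k}\|_F$ and $\delta=\|y-L_t\|$. Comparing $z$ with $z_*$ gives $\|y-\hat Lz\|\le\delta+\zeta+\varepsilon$. Therefore

$$\|L_t-\hat Lz\|\le2\delta+\zeta+\varepsilon .$$

The vector $L_t-\hat Lz$ is within $\zeta$ of $L_{I_k}(z_*-z)$, which lies in $U_k$. Both conditions imply $\kappa_s(U_k)\le1/8$. So the norm of $L_t-\hat Lz$ on any $s$ coordinates is at most $(2\delta+2\zeta+\varepsilon)/8+\zeta$. Lemma 7, applied to a single column, bounds the next error by

$$0.56\,\delta+3\zeta+\varepsilon+\|W_t\| .$$

As in Section 3, splitting $L_t$ along the support of $S_t$ bounds the initial error by $\|L_t\|\le2(\|M_t\|+\|W_t\|+d)$. After $O(\log(2+\|M_t\|/\varepsilon))$ rounds, the error is at most $C(\zeta+\|W_t\|+\varepsilon)$. Output $\hat\ell_t=y$. Together with claim 1, this proves claim 2. ∎

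**Remarks.**

1. Claim 1 also recovers the subspace. Let $q=\operatorname{rank}L_{I_k}$, and let $\hat\Pi$ project onto the top $q$ left singular vectors of $\hat L_{I_k}$. Then $\|(I-\hat\Pi)L_{I_k}\|\le2\|\hat L_{I_k}-L_{I_k}\|$. The sine of the largest principal angle is at most this quantity divided by $\sigma_q(L_{I_k})$.
2. Independence of the $a_t$ is used only through (F1). The proof covers correlated coefficients whenever they are jointly subgaussian and the stated lower bounds on singular values hold.

## 7. Open problems

Our algorithms are polynomial but use large semidefinite programs, and we have not optimized the constants. Three questions remain open:

- Can the threshold $\sqrt N/r$ be reached in nearly linear time?
- What is the largest constant fraction that can be tolerated when $r\ll\sqrt N$?
- Does a rank-independent fraction remain possible when most entries are unobserved?
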